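\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}_0}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\jump}{jump}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{remark}[defn]{Remark}

\begin{document}

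\title[Canards at arbitrary singularities]{Canards and delayed loss of stability at arbitrary singularities of fast-slow systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the measure of canard orbits in fast-slow systems of any dimension, without classifying their singularities. We treat slow passage through arbitrary fast dynamics, and gradient-type systems with possibly recurrent slow flow. For almost every analytic higher-order term, and for $\eps$ outside a thin set, the orbits that follow an unstable slow arc have measure at most $\exp(-(I-k\sigma\Omega-o(1))/\eps)$. Here $I$ is the integral of the $k$ unstable eigenvalues along the arc, $\sigma$ is the width of analyticity, and $\Omega$ is the largest neutral rotation frequency of the fast subsystem. Thus persistent delay of stability loss requires rotation, which is a converse to Neishtadt's theorem. For gradient-type systems $\Omega=0$, and we deduce that Takens' constrained differential equation describes all but exponentially few orbits, through catastrophes of every corank and codimension.
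\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

The subject of this article is the fast-slow system
\begin{equation}\label{slow}
\begin{split}
\eps\dot z&=f(x,\eps)+\eps^m h_f(x),\\
\dot\alpha&=g(x,\eps)+\eps^m h_g(x),
\end{split}
\end{equation}
where $x=(z,\alpha)\in\R^n\times\R^r=\R^d$. In the fast time $s=t/\eps$ it reads
\begin{equation}\label{fast}
\begin{split}
z'&=f(x,\eps)+\eps^m h_f(x),\\
\alpha'&=\eps\big(g(x,\eps)+\eps^m h_g(x)\big).
\end{split}
\end{equation}
The maps $f,g$ are given and of class $C^\infty$, and the integers $n,r,m\ge1$ are arbitrary. The term $h=(h_f,h_g)$ is an analytic correction that leaves no trace in the singular limit. We write $f_0,g_0$ for $f,g$ at $\eps=0$, and $\cS=\{f_0=0\}$ for the critical manifold, which here need not be a manifold. We ask how many orbits follow an unstable part of $\cS$ for a slow time of order one, that is, how many are canards or lose stability with a delay.

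Our motivation is Takens' program \cite{takens1976}. For a gradient fast subsystem, Takens described the limit $\eps\to0$ by a constrained differential equation. Its solutions jump downhill and otherwise stay on the semistable part of $\cS$; see appendix \ref{app:takens}. This description presupposes that canards can be neglected. The passage through the singularities of $\cS$ for $\eps>0$ has been studied one singularity at a time: folds and folded singularities in \cite{benoit1981,krupa2001,szmolyan2001}, cusps in \cite{broer2013,jardon2016}, and the hyperbolic umbilic by Jard\'on-Kojakhmetov, Kuehn and Steinert \cite{jks}. Such a list cannot be completed, since the number of catastrophes grows with $r$ and moduli appear. For potentials with a prescribed time dependence, variational methods yield limit curves of critical points without any classification \cite{agostiniani2017,agostiniani2026}. These curves may, however, run along unstable branches \cite{scilla}.

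There is also a real obstruction to a general result. Neishtadt \cite{neishtadt1987,neishtadt1988} proved that in an analytic system an open set of orbits follows the unstable branch beyond a Hopf bifurcation, whatever the analytic higher-order terms are. This delay is destroyed by noise \cite{berglund2006} and by typical terms of lower regularity \cite{neishtadt1987}. Its maximal length has been studied at Hopf points and at planar turning points, see \cite{fruchard2008,demaesschalck2008,neishtadt2026}. To our knowledge, it was not known whether more degenerate singularities can produce an equally persistent delay in the analytic category. We show that they cannot unless the fast subsystem rotates, and we bound the delay when it does.

Fix $T>0$ and a compact set $K$. We choose units so that $K\subset(-1,1)^d$, and we assume one of the following two hypotheses.
\begin{enumerate}[(H1)]
\item \emph{Slow passage.} The first component $g^1$ of $g_0$ is positive on $K$. The fast subsystem is arbitrary.
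\item \emph{Gradient type.} We have $f_0=-G\nabla_zV$, with $V(x)$ smooth and $G(x)$ smooth, symmetric and positive definite. The critical points of each $V(\cdot,\alpha)$ are isolated, and $g_0\neq0$ on $\cS\cap K$.
\end{enumerate}
Up to a linear change of $\alpha$, (H1) holds near every point at which $g_0\ne0$. It holds globally for slowly forced systems. Hypothesis (H2) allows relaxation oscillations and any other recurrence.

Under (H1) we define the \emph{rotation bound} $\Omega$ as the supremum of $0$ and of the numbers
\begin{equation}\label{Omega}
\frac{|\omega|}{g^1(x)}\qquad\text{and}\qquad\frac{|\vartheta|}{\oint g^1\dd s}.
\end{equation}
In the first expression, $x\in\cS\cap K$ and $\ii\omega$ is a purely imaginary eigenvalue of $\D_zf_0(x)$. In the second, the integral runs once around a closed orbit of the fast subsystem in $K$, and $e^{\ii\vartheta}$ with $|\vartheta|\le\pi$ is a Floquet multiplier of this orbit. Periods of a Lipschitz vector field are bounded below, so $\Omega<\infty$. Under (H2) there are no such nonzero numbers, and we put $\Omega=0$.

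Next, fix any $\sigma>0$ and let
\begin{equation}\label{h}
h(x)=\sum_{\kappa\in\Z^d}e^{-\sigma|\kappa|}\big(\xi_\kappa\cos(\kappa\cdot x)+\xi_\kappa'\sin(\kappa\cdot x)\big),\qquad \xi_\kappa,\xi'_\kappa\in[-1,1]^d .
\end{equation}
These functions are holomorphic for $|\operatorname{Im}x|<\sigma$. ``Almost every $h$'' refers to the measure $\PP$ under which all scalar coefficients are independent and uniformly distributed. Any fixed correction can be absorbed into $f$ and $g$, so our results also hold for all translates of $\PP$, as in the definition of prevalence \cite{hunt1992}.

A \emph{slow arc} is a continuous injective map $\gamma\colon J\to\cS\cap K$, defined on a finite union $J$ of compact intervals, along which $\dot\alpha=g_0$. Its \emph{action} is
\begin{equation}
I(\gamma)=\int_J\Lambda(\gamma(t))\dd t,\qquad \Lambda(x)=\sum_{j}\max\{\operatorname{Re}\mu_j(x),0\},
\end{equation}
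where $\mu_1(x),\dots,\mu_n(x)$ are the eigenvalues of $\D_zf_0(x)$. Let $\cC_\eps(\gamma,\delta)$ be the set of initial conditions $x_0\in K$ with the following property: for some $t_0$ with $t_0+J\subset[0,T]$, the solution of \eqref{slow} stays in $K$ until time $t_0+\max J$ and satisfies
\[
|x(t_0+t)-\gamma(t)|\le\delta\qquad\text{for all }t\in J.
\]
Before reaching $\gamma$, the solution may pass any number of singularities. We write $|\cdot|$ also for Lebesgue measure.

\begin{thm}[Canards are exponentially rare beyond a buffer caused by rotation]\label{thm:main}
Assume (H1) or (H2). For almost every $h$ there is a set $E\subset(0,1)$, with $|E\cap(0,\eps)|=O(e^{-1/\sqrt\eps})$, such that for every slow arc $\gamma$ the exponent
\[
\mathcal R(\gamma)=\lim_{\delta\to0}\ \liminf_{\eps\to0,\ \eps\notin E}\ \big(-\eps\log|\cC_\eps(\gamma,\delta)|\big)
\]
has the following properties.
\begin{enumerate}[(1)]
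\item If $\Omega=0$, then $\mathcal R(\gamma)\ge I(\gamma)$.
\item If $J$ is an interval and $\D_zf_0(\gamma(t))$ has exactly $k$ eigenvalues with positive real part for all $t$ in its interior, then $\mathcal R(\gamma)\ge I(\gamma)-k\sigma\Omega$.
\end{enumerate}
Under (H1) the same holds if $h_g$ is replaced by $0$.
\end{thm}

By (2), an arc that is followed by a non-negligible set of orbits has action at most $k\sigma\Omega$. By (1), there is no such delay at all without rotation, however wide the strip of analyticity is. The exponent in (1) is attained, and $k\sigma\Omega$ in (2) cannot be replaced by a smaller multiple of itself; see section \ref{sec:further}.

Our second result concerns Takens' program. Let $T_*\le T$ be the largest time up to which a given solution stays in $K$.

\begin{thm}[The constrained equation is the singular limit in every dimension]\label{thm:takens}
Assume (H2). For almost every $h$, the set $E$ in Theorem \ref{thm:main} can be chosen so that the following holds. For each $\delta>0$ there is $c>0$ such that, for all small $\eps\notin E$ and all $x_0\in K$ outside a set of measure $e^{-c/\eps}$, the solution of \eqref{slow} is $\delta$-close in $L^1(0,T_*-\delta)$ to a solution of the constrained differential equation $(V,g_0)$.
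\end{thm}

\begin{remark}
Some $h$ must be excluded. For $\eps\dot z=\alpha z$, $\dot\alpha=1$ and $h=0$, an open set of orbits follows the unstable half of the line $z=0$.
\end{remark}

\begin{proof}[Sketch of the proof of Theorem \ref{thm:main}]
A tiny kick at the beginning of $\gamma$ would throw most orbits off the arc. The difficulty is that an analytic term cannot be localized. It changes the whole past of the orbit, and its effects at different times may cancel, as they do in Neishtadt's theorem. Such a cancellation is described by a solution of the adjoint equation that is almost orthogonal to many Fourier modes.

Under (H1), we show that the modes with $|\kappa|\le(\Omega+\eta)/\eps$, for any $\eta>0$, detect every adjoint solution (Lemma \ref{lem:obs}). The proof zooms in at a time where that solution is largest. As a consequence, kicks of size almost $e^{-\sigma\Omega/\eps}$ can be traded for a change of $(x_0,h)$ that nearly preserves measure (Proposition \ref{prop:kicks}). This works even if the past of the orbit is chaotic.

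Under (H2), an orbit may return extremely close to itself, and its passages cannot be kicked separately. We prove instead that the modes with $|\kappa|\le\eta/\eps$ detect everything that a localized smooth perturbation detects (Lemma \ref{lem:band}). Canards are exponentially sensitive to suitable localized perturbations, and hence to $(x_0,h)$. Yomdin's theorem on volume growth shows that such sensitivity is rare.
\end{proof}

Several ideas are borrowed. Testing perturbations against adjoint solutions is Melnikov's method, and Lemmas \ref{lem:obs} and \ref{lem:band} follow the compactness and uniqueness scheme of control theory. Proposition \ref{prop:kicks} is modeled on the Cameron--Martin change of variables. Interpolation along recurrent orbits was used in a prevalence problem by Kaloshin and Hunt \cite{kaloshin2007}. Yomdin's theory was used to bound the Lyapunov exponents of Lebesgue typical points by Burguet \cite{burguet2020}.

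Section \ref{sec:setup} fixes notation and states an estimate for the mean over $h$. This estimate is proved under (H1) in section \ref{sec:H1} and under (H2) in section \ref{sec:H2}. Both theorems are deduced from it in section \ref{sec:proof}. Section \ref{sec:further} discusses sharpness, the umbilics and the limits of the results. The appendix contains Takens' definition and the two quoted theorems used in the proofs.

\section{Critical manifold and fast expansion}\label{sec:setup}

\subsection{Terminology}
We cut off $f$ and $g$ outside a neighborhood of $[-1,1]^d$, and we allow the coefficients in \eqref{h} to range over $[-2,2]$. Let $X$ be the vector field \eqref{fast}, let $\Phi^s$ be its flow, and put $X_0=(f_0,0)$. Then $X-X_0=O(\eps)$ in every $C^j$ norm, uniformly in the coefficients. Throughout, $\eps$ is small. Constants $c,C>0$ do not depend on $\eps$, on the coefficients or on the orbit. We fix a bound $L\ge1$ for the $C^1$ norm of $(f+\eps^mh_f,g+\eps^mh_g)$.

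A \emph{segment} is a solution $x\colon[0,S]\to K$ of \eqref{fast} with $S\le T/\eps$. A \emph{broken adjoint solution} along it is a function $p\colon\R\to\R^d$ that vanishes outside $[0,S]$ and solves
\begin{equation}\label{adjoint}
p'=-\D X(x(s))^{\top}p
\end{equation}
on $[0,S]$, apart from finitely many jumps. The sum of the norms of its jumps, including those at $0$ and $S$, is denoted by $\jump(p)$.

\subsection{Expansion along the critical manifold}
For $x\in\cS$ let $A(x)=\D X_0(x)$. Its eigenvalues are those of $\D_zf_0(x)$ and $r$ zeros. A compact set $\Gamma\subset\cS$ has a \emph{$k$-gap}, where $k\ge1$, if at each of its points the $k$-th largest real part of an eigenvalue of $A$ is positive and exceeds the $(k+1)$-st. In that case we write $\Lambda_k(x)$ for the sum of the $k$ leading eigenvalues, $P(x)$ for their spectral projection, and $E^u(x)\subset\R^n\times\{0\}$ for its range. These are continuous on $\Gamma$.

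\begin{lemma}\label{lem:escape}
Let $\Gamma$ have a $k$-gap and let $\eta>0$. There are $\delta_0,c>0$ such that the following holds for each continuous curve $\gamma$ in $\Gamma$, defined on a compact interval, and all small $\eps$. Let $Z$ be a compact subset of a $k$-plane parallel to $E^u(\gamma(\eps s_0))$, and suppose that
\[
|\Phi^{s-s_0}(x)-\gamma(\eps s)|\le\delta_0\qquad\text{for }x\in Z,\ s_0\le s\le s_1 .
\]
Then, with $H=c\exp\int_{s_0}^{s_1}(\Lambda_k(\gamma(\eps s))-\eta)\dd s$,
\begin{equation}\label{escape}
\vol_k\big(P(\gamma(\eps s_1))\Phi^{s_1-s_0}(Z)\big)\ge H\vol_k(Z).
\end{equation}
In particular $\vol_k(Z)\le C/H$. Moreover, along an orbit that stays at distance less than $\delta_0$ from $\gamma(\eps s)$, the restriction of $P(\gamma(\eps s_1))\D\Phi^{s_1-s_0}$ to $E^u(\gamma(\eps s_0))$ has determinant of modulus at least $H$.
\end{lemma}

\begin{proof}
Choose $\tau$ such that $\|e^{\tau A}|_{\ker P}\|\,\|e^{-\tau A}|_{E^u}\|\le1/4$ on $\Gamma$. An index $i$ on $A,P,E^u,\Lambda_k$ will mean evaluation at $\gamma(\eps(s_0+i\tau))$. For $x,\tilde x\in Z$ put $\Delta_i=\Phi^{i\tau}(x)-\Phi^{i\tau}(\tilde x)$. As $\delta_0,\eps\to0$,
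\[
\Delta_{i+1}=e^{\tau A_i}\Delta_i+o(1)|\Delta_i|,\qquad P_{i+1}=P_i+o(1).
\]
By induction, $|\Delta_i-P_i\Delta_i|\le|P_i\Delta_i|$ for all $i$. Hence $P_{i+1}\Delta_{i+1}=M_iP_i\Delta_i+o(1)|P_i\Delta_i|$, where $M_i=P_{i+1}e^{\tau A_i}|_{E^u_i}$ and $|\det M_i|=(1+o(1))e^{\tau\Lambda_{k,i}}$. The map
\[
M_i^{-1}P_{i+1}\Phi^{(i+1)\tau}(x)\mapsto P_i\Phi^{i\tau}(x),\qquad x\in Z,
\]
is therefore well defined and has Lipschitz constant $1+o(1)$. So each step multiplies $\vol_k(P_i\Phi^{i\tau}Z)$ by at least $e^{\tau(\Lambda_{k,i}-\eta/2)}$. A final step of length less than $\tau$ is estimated in the same way, and \eqref{escape} follows. The left side of \eqref{escape} is bounded, which gives the second claim. For the third, let $Z$ be a ball that shrinks to a point.
\end{proof}

\subsection{The mean estimate}
The definition of $\cC_\eps(\gamma,\delta)$ makes sense for any continuous $\gamma$. The condition $x_0\in\cC_\eps(\gamma,\delta)$ is closed in $x_0$, in the coefficients of $h$ and in $\eps>0$, so the expectation below is defined.

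\begin{prop}\label{prop:mean}
Assume (H1) or (H2). Let $\gamma\colon J\to\cS\cap K$ be continuous, let $J_a$ be the components of $J$, and suppose that $\Gamma_a=\gamma(J_a)$ has a $k_a$-gap. Under (H2), suppose also that the $\Gamma_a$ are disjoint and that on each of them $g_0$ has a positive component in a fixed direction. For each $\eta>0$ there is $\delta>0$, which depends on $\gamma$ only through the sets $\Gamma_a$, such that
\begin{equation}\label{mean}
\limsup_{\eps\to0}\ \eps\log\EE|\cC_\eps(\gamma,\delta)|\le-I_\eta+\sigma\Omega\sum_ak_a,\qquad
I_\eta=\sum_a\int_{J_a}\big(\Lambda_{k_a}(\gamma(t))-\eta\big)\dd t .
\end{equation}
Under (H1) this also holds with $h_g=0$.
\end{prop}

\section{Analysis of slow passage}\label{sec:H1}

In this section we assume (H1). Only the coefficients of $h_f$ will be varied, so $h_g$ may be random or zero.

\subsection{Adjoint solutions and Fourier modes}

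\begin{lemma}\label{lem:obs}
For each $\eta>0$ there is $C$ such that, for small $\eps$, every broken adjoint solution $p=(p_z,p_\alpha)$ along a segment satisfies
\begin{equation}\label{obs}
\sup|p|\le\frac C\eps\Big(\jump(p)+\max_{|\kappa|\le(\Omega+\eta)/\eps}\Big|\int p_z(s)\,e^{\ii\kappa\cdot x(s)}\dd s\Big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $q=\eps p_\alpha$. Between jumps, \eqref{adjoint} gives
\begin{equation}\label{pq}
p_z'=-(\D_zf_0+O(\eps))^\top p_z-(\D_zg_0+O(\eps))^\top q,\qquad |q'|\le C\eps(|p_z|+|q|).
\end{equation}
As $S\le T/\eps$, Gr\"onwall's inequality yields $\sup|q|\le C(\sup|p_z|+\jump(p))$. It is thus enough to bound $\sup|p_z|$ by a constant times the bracket in \eqref{obs}.

Suppose that no such bound holds. Then there is a sequence of examples with $\eps\to0$ and $\sup|p_z|=1$ for which the bracket tends to $0$. Shift time so that $|p_z(0)|\ge1/2$. The system \eqref{pq} has bounded coefficients and the total jump tends to $0$, so both ends of the segment recede to infinity. Along a subsequence, $(x,p_z,q)$ converges locally uniformly on $\R$ to a limit $(\bar x,\bar p,\bar q)$. Here $\bar x$ is a complete orbit of $X_0$ in $K$, and $(\bar p,\bar q)$ is a bounded solution of
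\begin{equation}\label{limitadj}
\bar p'=-\D_zf_0(\bar x)^\top\bar p-\D_zg_0(\bar x)^\top\bar q,\qquad \bar q'=0,
\end{equation}
with $\bar p(0)\ne0$.

Fix $|\beta|\le\Omega$, $0<\lambda<\eta/2$ and $\kappa\in\Z^d$. Put $u=\alpha_1-\alpha_1(0)$ and $D=\lceil\lambda/\eps\rceil$, and consider the modulated Fej\'er kernel
\[
\Big(\frac{\sin(Du/2)}{D\sin(u/2)}\Big)^2e^{\ii\lfloor\beta/\eps\rfloor u}\,e^{\ii\kappa\cdot x}.
\]
This is a trigonometric polynomial in $x$. The moduli of its coefficients add up to $1$, and for small $\eps$ its frequencies have norm at most $(\Omega+\eta)/\eps$. So its integral against $p_z$ along the segment tends to $0$. By (H1) we have $c\eps|s|\le|u(s)|<2$, which bounds the kernel by $C\min\{1,(\lambda s)^{-2}\}$. Also $u(s)/\eps\to v(s):=\int_0^sg^1(\bar x)$. Dominated convergence gives
\begin{equation}\label{orth}
\int_\R\bar p(s)\,\psi(\lambda v(s))\,e^{\ii\beta v(s)}\,\theta(\bar x(s))\dd s=0,\qquad\psi(v)=\Big(\frac{\sin(v/2)}{v/2}\Big)^2,
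\end{equation}
for $\theta=e^{\ii\kappa\cdot x}$. By uniform approximation, \eqref{orth} holds for every continuous $\theta$ on $K$.

Suppose first that $\bar x$ is injective, and take $\beta=0$. Then \eqref{orth} says that the finite vector measure $\bar p\,\psi(\lambda v)\dd s$ has image zero under $\bar x$. By injectivity this measure vanishes on every compact interval. Since $\psi>0$ almost everywhere, $\bar p=0$, a contradiction.

Otherwise $\bar x$ is an equilibrium or a closed orbit. The system \eqref{limitadj} is then constant or periodic, and it is block triangular. Its bounded solutions are sums of Floquet solutions with purely imaginary exponents. By \eqref{Omega} we can therefore write
\[
\bar p(s)=\sum_je^{-\ii\beta_jv(s)}\pi_j(\bar x(s)),\qquad|\beta_j|\le\Omega,
\]
with finitely many distinct $\beta_j$ and continuous functions $\pi_j$ on the orbit. For a closed orbit we take $\beta_j\oint g^1\dd s\in(-\pi,\pi]$. Apply \eqref{orth} with $\beta=\beta_j$ to the components of $g^1\overline{\pi_j}$, and use $v$ as the variable of integration. This gives
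\[
\int_\R\lambda\psi(\lambda v)\Big(|\pi_j|^2+\sum_{l\ne j}e^{\ii(\beta_j-\beta_l)v}\,\pi_l\cdot\overline{\pi_j}\Big)\dd v=0 .
\]
As $\lambda\to0$, the left side tends to $2\pi$ times the mean value of the almost periodic function in brackets. The terms with $l\ne j$ have mean zero by the choice of the $\beta_l$. Hence every $\pi_j$ vanishes, which again contradicts $\bar p(0)\ne0$.
\end{proof}

\subsection{Comparison with kicked orbits}
Fix $\eta>0$ and put
\begin{equation}\label{rho}
\rho=\exp\big(-\sigma(\Omega+2\eta)/\eps\big).
\end{equation}
We call a scalar coefficient of $h_f$ \emph{low} if $|\kappa|\le(\Omega+\eta)/\eps$. There are $M=O(\eps^{-d})$ low coefficients. Let $\PP'$ be obtained from $\PP$ by making them uniform on $[-1-1/M,1+1/M]$. For $w=(w_1,\dots,w_S)\in(\R^d)^S$, the \emph{$w$-orbit} of $x_0$ is the sequence given by $x_i=\Phi^1(x_{i-1})+w_i$.

\begin{prop}[Analytic corrections imitate kicks]\label{prop:kicks}
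Let $\eps$ be small, let $S\le T/\eps$ be an integer and let $\max|w_i|\le\rho$. Let $\mathcal A\subset(\R^d)^{S+1}$ be compact, with $\eps$-neighborhood $\mathcal A^\eps$. Then
\begin{multline*}
(\Leb\otimes\PP)\big\{(x_0,h):x([0,S])\subset K,\ (x(i))_{i=0}^S\in\mathcal A\big\}\\
\le2e\,(\Leb\otimes\PP')\big\{(x_0,h):x_0\in(-1,1)^d,\ \text{the $w$-orbit lies in }\mathcal A^\eps\big\}.
\end{multline*}
\end{prop}

\begin{proof}
Fix all coefficients that are not low. Multiply each low coefficient by its weight $\eps^me^{-\sigma|\kappa|}$ and collect the results in a vector $\zeta\in\R^M$. For $u=(x_0,\dots,x_S,\zeta)$ define
\[
\cF(u)=\big(x_i-\Phi^1_\zeta(x_{i-1})\big)_{i=1}^S .
\]
The level set $\cF=w$ consists of the $w$-orbits. The map $u\mapsto(x_0,\zeta,\cF(u))$ is triangular with identity blocks on the diagonal, so it is a volume preserving change of coordinates. In this proof ``polynomial'' means bounded by $\eps^{-C}$. The dimension of $u$ is polynomial. So are $\D\cF$ and $\D^2\cF$ while the coefficients lie in $[-2,2]$, because $X$ is affine in $\zeta$ and the low frequencies are $O(1/\eps)$.

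Let $Z\subset\cF^{-1}(0)$ correspond to the event on the left side, and let $u\in Z$. Given $\mathbf p=(p_1,\dots,p_S)$, let $p$ be the broken adjoint solution that solves \eqref{adjoint} on each interval $(i-1,i]$ with $p(i)=p_i$. The $x_i$-component of $\D\cF(u)^\top\mathbf p$ is $p(i-)-p(i+)$. By variation of constants, its $\zeta$-components are the components of
\[
-\int p_z\cos(\kappa\cdot x)\dd s\qquad\text{and}\qquad-\int p_z\sin(\kappa\cdot x)\dd s .
\]
Lemma \ref{lem:obs} now gives $|\mathbf p|\le C\eps^{-2}|\D\cF(u)^\top\mathbf p|$. Hence $(\D\cF\,\D\cF^\top)^{-1}$ is polynomial on the set $O$ of points that are within a suitable power of $\eps$ of $Z$ and have low coefficients in $(-2,2)$.

On $O$ consider the vector field $U=\D\cF^\top(\D\cF\,\D\cF^\top)^{-1}w$. Both $|U|$ and $|\operatorname{div}U|$ are at most $\eps^{-C}\rho$. By \eqref{rho}, this is exponentially small even in comparison with the weight of any low coefficient. Therefore the time-one map $\Psi$ of $U$ is defined near $Z$. It moves each point by less than $\eps$ and each unweighted coefficient by less than $1/M$. It is injective, has Jacobian at least $1/2$, and satisfies $\cF\circ\Psi=\cF+w$.

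In the coordinates $(x_0,\zeta,\cF)$, the map $\Psi$ is thus a translation in the last variable. So the map that it induces on $(x_0,\zeta)$, from the level $\cF=0$ to the level $\cF=w$, also has Jacobian at least $1/2$. It sends $Z$ into the event on the right side. The densities of $\PP$ and $\PP'$ differ by the factor $(1+1/M)^M\le e$. Integration over the remaining coefficients completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mean} under (H1)}
Let $\delta_0$ be valid in Lemma \ref{lem:escape} for all $\Gamma_a$, and put $\delta=\delta_0/3$. Round the shift $t_0$ to a multiple of $\eps$, which leaves $O(1/\eps)$ cases. Fix one of them. Shorten each interval $(t_0+J_a)/\eps$ by between one and two units at both ends, so as to obtain an interval $[s_a,s_a']$ with integer endpoints. Put $S=\max s_a'$. The segments under consideration stay within $2\delta$ of $\gamma(\eps s-t_0)$ on each $[s_a,s_a']$. Let $\mathcal A$ be the set of sequences $(x(i))_{i=0}^S$ of all segments with this property.

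Take $\eta'>0$ and apply Proposition \ref{prop:kicks} with $\eta'$ in place of $\eta$. We choose the kicks $w_{s_a}$ independently and uniformly in the ball of radius $\rho$ in $E^u(\gamma(\eps s_a-t_0))$, and set all other kicks to zero. On $[s_a,s_a']$, a $w$-orbit in $\mathcal A^\eps$ is a true orbit, and it stays within $\delta_0$ of $\gamma(\eps s-t_0)$. Given $x_0$, $h$ and the earlier kicks, Lemma \ref{lem:escape} bounds the probability of staying this close by
\[
C\rho^{-k_a}\exp\Big(-\frac1\eps\int_{J_a}(\Lambda_{k_a}(\gamma)-\eta)\dd t\Big).
\]
Multiply these bounds, average the inequality of Proposition \ref{prop:kicks} over $w$, and sum over $t_0$. We obtain
\[
\EE|\cC_\eps(\gamma,\delta)|\le C\eps^{-1}\rho^{-\sum k_a}e^{-I_\eta/\eps}.
\]
Since $\eta'$ is arbitrary, \eqref{mean} follows.\qed

\section{Analysis of gradient-type systems}\label{sec:H2}

In this section we assume (H2).

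\subsection{Preparations}

\begin{lemma}\label{lem:energy}
Every segment has the following properties.
\begin{enumerate}[(a)]
\item $\int_0^S|f_0(x(s))|^2\dd s\le C$.
\item For each $\delta>0$, it can be cut into at most $C_\delta$ pieces of diameter at most $\delta$.
\item For all $\alpha_*$ and $R>0$, it spends a fast time of at most $C(R+1)$ in $\{|\alpha-\alpha_*|\le\eps R\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by integrating $V'\le-c|f_0|^2+C\eps$.

For (b) it suffices to show that, on a piece of diameter $\delta$, either the slow duration or the integral of $|f_0|^2$ is at least some $c_\delta>0$. Otherwise there is a sequence of pieces on which both tend to $0$. Their fast length is at least $\delta/L$ and $f_0(x(s))$ is uniformly Lipschitz, so $\sup|f_0|\to0$ on them. A Hausdorff limit of the pieces is then a connected set of diameter $\delta$ consisting of critical points of a single function $V(\cdot,\alpha)$. This contradicts (H2).

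For (c), note that $|f_0|+|g_0|\ge4c>0$ on $K$. Apply (b) with a small fixed $\delta$. On each piece, either $|f_0|\ge c$ throughout, or $g_0$ has a component at least $c$ in a fixed direction. A piece of the first kind has bounded fast length by (a). A piece of the second kind spends time at most $CR$ in the given set.
\end{proof}

We pass to the coordinates $y=(z,v)$ with $v=\alpha/\eps$. The vector field becomes
\[
Y(y)=(f+\eps^mh_f,\ g+\eps^mh_g)(z,\eps v).
\]
Its derivatives of each order are uniformly bounded, and $|Y|\ge c$ along segments. Hence each point of a segment is the center of a flow box $(-r_0,r_0)\times\{|\hat y|<r_0\}$ in which $Y=\partial_1$. The size $r_0$, and the bounds on the derivatives of the chart and its inverse, are uniform.

A \emph{crossing} is a maximal time interval that the segment spends in such a box. Every crossing has length $2r_0$, unless it contains an end of the segment. By Lemma \ref{lem:energy}(c) there is a constant $N$ such that \emph{a segment has at most $N$ crossings of each box}.

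\subsection{Localized perturbations and Fourier modes}
In this subsection and in section \ref{sec:H2proof}, adjoint solutions are taken in the coordinates $y$, so that $p'=-\D Y^\top p$. A broken adjoint solution defines a functional on vector fields $b$,
\[
\nu(b)=\int p(s)\cdot b(y(s))\dd s .
\]
Let $\|\nu\|_j$ be the supremum of $|\nu(b)|$ over all $b$ with $\|b\|_{C^j}\le1$ that are supported in a ball of radius $1$.

\begin{lemma}\label{lem:band}
For each $\eta>0$ there is $C$ such that, for small $\eps$, every broken adjoint solution along a segment satisfies
\begin{equation}\label{band}
\|\nu\|_N\le C\Big(\jump(p)+\max_{|\kappa|\le\eta/\eps}\Big|\int p(s)\,e^{\ii\kappa\cdot x(s)}\dd s\Big|\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: gain of a derivative.} We claim that
\begin{equation}\label{gain}
\|\nu\|_N\le C\big(\|\nu\|_{N+1}+\jump(p)\big).
\end{equation}
By a partition of unity it suffices to estimate $\nu(b)$ for $b$ supported in the middle half of a flow box. In the chart, $p$ is constant between jumps. Let $\hat y_1,\hat y_2,\dots$ be the transverse positions of the crossings. There are vectors $p_i$ such that, for every $b$ supported in the box,
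\[
\nu(b)=\sum_ip_i\cdot B(\hat y_i)+O\big(\jump(p)\|b\|_{C^0}\big),\qquad B(\hat y)=\int b(s,\hat y)\dd s .
\]
For a crossing that contains an end of the segment we take $p_i=0$. Theorem \ref{thm:kergin} provides a polynomial $\tilde B$ of degree less than $N$ with $\tilde B(\hat y_i)=B(\hat y_i)$ and with coefficients $O(\|b\|_{C^N})$, however close the points $\hat y_i$ are. Put $\tilde b=\chi_1(s)\chi_2(\hat y)\tilde B(\hat y)$, with fixed cutoffs such that $\int\chi_1=1$ and $\chi_2=1$ for $|\hat y|\le r_0/2$. Then $\tilde b$ gives the same sum as $b$, and $\|\tilde b\|_{C^{N+1}}\le C\|b\|_{C^N}$. This proves \eqref{gain}.

\emph{Step 2: passage to a limit.} Suppose that the lemma is false. Then there is a sequence of examples with $\eps\to0$ and $\|\nu\|_N=1$ for which the bracket in \eqref{band} tends to $0$. By \eqref{gain} there are fields $b$, bounded in $C^{N+1}$ and supported in unit balls, with $\nu(b)\ge c$. Translate $v$ so that each ball contains a point of the segment with $v=0$. Thus $\alpha=\alpha_\eps+\eps v$. Along a subsequence, $\alpha_\eps\to\alpha_*$, the fields $b$ converge in $C^N$, and $\nu$ converges on compactly supported $C^N$ fields to a distribution $\bar\nu$. It follows that $\bar\nu\ne0$. As $\|\nu\|_N\le1$, the convergence extends to smooth fields that are Schwartz functions of $v$. Further, $Y$ converges locally in $C^\infty$ to $\bar Y=(f_0,g_0)(z,\alpha_*)$. We record three properties of $\bar\nu$.

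(i) \emph{We have $\bar\nu(\D u\,\bar Y-\D\bar Y\,u)=0$ for every test field $u$.} Indeed, $(p\cdot u)'=p\cdot(\D u\,Y-\D Y\,u)$ between jumps, and $\jump(p)\to0$.

(ii) \emph{The support of $\bar\nu$ lies in finitely many complete orbits of $\bar Y$ along which $(z,\alpha_*)\in K$.} Within bounded time of the ends of the segment, $p$ tends to $0$. So each point of the support is a limit of points $y(s)$ whose distance in time from both ends tends to infinity. Its complete $\bar Y$-orbit is then a locally uniform limit of pieces of the segments. For large $R$, each such orbit spends time at least $R/L$ in $\{|v|<R\}$. Lemma \ref{lem:energy}(c) therefore bounds the number of distinct orbits.

(iii) \emph{We have $\bar\nu(\theta(z)\psi(v))=0$ for every smooth vector valued $\theta$ and every Schwartz function $\psi$ whose Fourier transform is supported in the ball of radius $\eta/2$.} To see this, use Poisson's formula
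\[
\sum_{l\in\Z^r}\psi(v+2\pi l/\eps)=\Big(\frac\eps{2\pi}\Big)^r\sum_{\kappa\in\Z^r}\hat\psi(\eps\kappa)\,e^{\ii\kappa\cdot(\alpha-\alpha_\eps)} .
\]
The frequencies on the right have norm at most $\eta/(2\eps)$, and the coefficients are bounded in $\ell^1$. If $\theta$ is a trigonometric polynomial, the value of $\nu$ on $\theta$ times this sum thus tends to $0$. On the segment each coordinate of $v$ has modulus less than $2/\eps$, so the terms with $l\ne0$ contribute $O(\eps^j)$ for every $j$. This proves (iii) for trigonometric polynomials, which are dense in $C^N([-1,1]^n)$.

\emph{Step 3: the limit vanishes.} Let $\theta$ have compact support containing no critical point of $V(\cdot,\alpha_*)$. Along each orbit in (ii), $z$ tends to critical points in both time directions. So the distribution $\psi\mapsto\bar\nu(\theta\psi)$ has compact support. Its Fourier transform is entire and vanishes near $0$ by (iii). Hence it is zero, and $\bar\nu$ is supported over finitely many critical points.

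Consider the part of $\bar\nu$ over one of them, say $z=0$. By (ii) its support lies in finitely many lines parallel to $g_*=g_0(0,\alpha_*)\ne0$. As it has order at most $N$, it is a tempered distribution $\mathcal T(v)$ with values in the dual of the space $\mathcal J$ of $N$-jets at $z=0$ of vector valued functions of $z$. For $u=U(z)e^{\ii\beta\cdot v}$ with $\beta\in\R^r$ we have
\[
\D u\,\bar Y-\D\bar Y\,u=(\mathcal L_\beta U)e^{\ii\beta\cdot v},\qquad\mathcal L_\beta U=\D U\,f_0+\ii(\beta\cdot g_0)U-\D\bar Y\,U .
\]
Since $f_0(0,\alpha_*)=0$, the operator $\mathcal L_\beta$ acts on $\mathcal J$ and is block triangular with respect to the degree. Its diagonal blocks are
\[
U\mapsto\D U\,A_*z-\D\bar Y(0)U+\ii(\beta\cdot g_*)U,\qquad A_*=-(G\,\D_z^2V)(0,\alpha_*).
\]
The matrices $A_*$ and $\D\bar Y(0)$ have real spectrum. So the first two terms are commuting operators with real spectrum, and $\mathcal L_\beta$ is invertible whenever $\beta\cdot g_*\neq0$. By (i), the Fourier transform of $\mathcal T$ is supported in the hyperplane $\beta\cdot g_*=0$.

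In orthogonal coordinates $(v_1,\hat v)$ with $v_1$ along $g_*$, this means that $\mathcal T$ is a finite sum $\sum_jv_1^j\,\mathcal T_j(\hat v)$. Each $\mathcal T_j$ has finite support, so its Fourier transform is entire. By (iii) this transform vanishes near $0$. Therefore $\mathcal T=0$, and so $\bar\nu=0$, a contradiction.
\end{proof}

\subsection{First passages}
A localized perturbation acts on every passage of the orbit through its support. The next lemma replaces a piece of orbit by a nearby copy whose starting point is visited only once.

\begin{lemma}\label{lem:copy}
Let $Q\ge4LN$, $\lambda_i=Q^{2i}\lambda_0$ and $\ell_i=Q\lambda_i$, where $\lambda_0$ is sufficiently large. For every segment and every $s_0\in[0,S-\lambda_N]$ there are $0\le i<N$ and $s_1\in[0,s_0]$ such that, with $\rho=e^{-\lambda_i}$,
\begin{enumerate}[(a)]
\item $|y(s_1+s)-y(s_0+s)|\le\rho$ for $0\le s\le\ell_i$;
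\item if $0\le s\le s_1+\ell_i$ and $|y(s)-y(s_1)|\le\rho$, then $|s-s_1|\le C\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the crossings of the flow box centered at $y(s_0)$, and their distances from this point. At most $N-1$ of the distances are nonzero. So for some $i<N$ none of them lies in $(2e^{-\lambda_{i+1}},2e^{-\lambda_i}]$. Call a crossing \emph{close} if its distance is at most $2e^{-\lambda_{i+1}}$. Let $s_1$ be the time of closest approach on the earliest close crossing. Since $\lambda_{i+1}=Q\ell_i$, Gr\"onwall's inequality gives (a).

Only close crossings meet the ball of radius $\rho$ about $y(s_1)$. On the earliest of them (b) is clear. Suppose that another one meets the ball by time $s_1+\ell_i$. Its closest approach then occurs at a time $s_1+\Pi$ with $r_0\le\Pi\le2\ell_i$. The times $s_1+j\Pi$, $0\le j\le N$, lie in $[0,S]$, and for $j<N$ we have
\[
|y(s_1+(j+1)\Pi)-y(s_1+j\Pi)|\le4e^{-Q\ell_i+Lj\Pi}\le4e^{-Q\ell_i/2}.
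\]
These times thus belong to $N+1$ different crossings, which is impossible.
\end{proof}

\subsection{Volume growth}
By a \emph{parameter} we mean a coordinate of $x_0$ or a scalar coefficient of $h$. Let $\xi\in[-1,1]^k$ be a $k$-tuple of parameters, all others being fixed. Let $S_1\le\dots\le S_W\le T/\eps$ be nonnegative integers. We write $\Jac(\xi)$ for the $k$-dimensional Jacobian of $\xi\mapsto(x(S_1),\dots,x(S_W))$.

\begin{lemma}\label{lem:volume}
Fix $k$, $W$ and $\eta>0$. For small $\eps$, uniformly in all other choices,
\[
\int_{\{\xi\,:\,x([0,S_W])\subset K\}}\Jac(\xi)\dd\xi\le e^{3\eta T/\eps}.
\]
\end{lemma}

\begin{proof}
Consider the extended state
\[
\hat x(s)=\big(x(\min\{s,S_1\}),\dots,x(\min\{s,S_W\}),\xi\big)\in\R^{dW+k}.
\]
For an integer $\tau\ge1$ we have $\hat x((i+1)\tau)=F_i(\hat x(i\tau))$, where $F_i$ lets each of the $W$ components flow for a time between $0$ and $\tau$. There is $L'\ge1$, independent of $\tau$, with $\|\D F_i\|\le e^{L'\tau}$. The higher derivatives of $F_i$ are bounded in terms of $\tau$ and their order.

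We shall use Theorem \ref{thm:yomdin}. Choose its order $j$ so that $3kL'/j<\eta$, and then $\tau$ so that $C_Y\le e^{\eta\tau}$. Finally choose $\delta<1/2$ so small that the maps $u\mapsto(F_i(a+\delta u)-F_i(a))/\delta$ satisfy its hypothesis with $M=e^{L'\tau}$, for all states $a$.

By Lemma \ref{lem:energy}(b), the values of a segment at integer times are determined, to any fixed accuracy, by a bounded number of integer cutting times and of points from a finite set. Hence the domain of integration splits into at most $\eps^{-C}$ classes, such that $\hat x(i\tau)$ varies by less than $\delta$ on each class, for every $i$. We may also assume that each class lies in a cube whose side is a small multiple of $\delta$.

Take one orbit of a class as the sequence of centers $a$, start from the affine parametrization of the cube, and apply Theorem \ref{thm:yomdin} at each of the $\lceil S_W/\tau\rceil$ steps. Each step multiplies the number of parametrizations by at most $e^{2\eta\tau}$. So the class is covered by the images of at most $Ce^{2\eta T/\eps}$ maps on $[0,1]^k$, whose compositions with $\xi\mapsto\hat x(S_W)$ have derivative bounded by $1$. By the area formula, each image contributes at most $1$ to the integral. Summing over the classes proves the lemma.
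\end{proof}

\subsection{Proof of Proposition \ref{prop:mean} under (H2)}\label{sec:H2proof}
Let $\delta_0$ be valid in Lemma \ref{lem:escape} for all $\Gamma_a$. Choose $\delta<\delta_0/2$ so that the $2\delta$-neighborhoods of the $\Gamma_a$ are disjoint, and so that on each of them $g_0$ has a component at least $c$ in a fixed direction. Fix a large $Q$ and put $\lambda_0=Q^{-2N-1}/\eps$, so that $\lambda_N=1/(Q\eps)$. In the terms $C/Q$ below, $C$ does not depend on $Q$. Let $x_0\in\cC_\eps(\gamma,\delta)$.

\emph{Step 1: windows and their copies.} Fill each interval $(t_0+J_a)/\eps$ from left to right with windows $[s_0,s_0+\ell_i]$, where $i=i(s_0)$ is given by Lemma \ref{lem:copy}. Leave a gap of length $\lambda_0$ after each window, and stop when less than $\lambda_N$ remains. The number $W$ of windows is at most some $W_0(Q)$. The uncovered time, and the sum of the numbers $\lambda_i$ over all windows, are both at most $C/(Q\eps)$.

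By the choice of $\delta$, the images of different windows in $x$-space are separated by a distance $c_Q>0$ that is independent of $\eps$. By Lemma \ref{lem:copy}(a), the same is true for their copies $[s_1,s_1+\ell_i]$. So the copies are also separated in time by a positive constant. Number them by $\mu=1,\dots,W$ in the order of time, and let $S_\mu$ be the integer part of the right endpoint of the $\mu$-th copy. Put $\mathbf y=(y(S_1),\dots,y(S_W))$. For a field $b$, let $\partial_b\mathbf y$ be the derivative of $\mathbf y$ when a multiple of $b$ is added to $Y$.

\emph{Step 2: sensitivity to localized perturbations.} Fix a copy, with data $s_0,s_1,\rho$ from Lemma \ref{lem:copy}, and let $k=k_a$ be the index of its window. Let $\chi\ge0$ be a rescaled bump function, supported in the ball of radius $\rho$ about $y(s_1)$ and equal to $1$ on the ball of radius $\rho/2$. Write $\Phi_Y$ for the flow of $Y$. By Lemma \ref{lem:copy}(b),
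\[
\Theta:=\int_0^{S_\mu}\chi(y(s))\,\D\Phi_Y^{s_1-s}(y(s))\dd s=\tau_0\,(\mathrm{Id}+O(\rho)),\qquad\tau_0\ge\rho/(2L).
\]
Let $e_1,\dots,e_k$ be an orthonormal basis of $E^u(\gamma(\eps s_0-t_0))$. This space is not affected by the rescaling of $\alpha$. The fields $b_{\mu,j}=\rho^{N+2}\chi\,\Theta^{-1}e_j$ have $C^N$ norm at most $1$. By variation of constants,
\[
\partial_{b_{\mu,j}}y(S_\mu)=\rho^{N+2}\,\D\Phi_Y^{S_\mu-s_1}(y(s_1))\,e_j,\qquad\partial_{b_{\mu,j}}y(S_{\mu'})=0\quad\text{for }\mu'<\mu .
\]

Let $\mathcal D$ be the matrix with the columns $\partial_{b_{\mu,j}}\mathbf y$. Convert its $\mu$-th block of rows to the coordinates $x$ and apply the projection $P$ at the corresponding point of $\gamma$. These operations have bounded norm, and they produce a square block triangular matrix. Each copy stays at distance less than $\delta_0$ from the part of $\gamma$ that belongs to its window. So the last assertion of Lemma \ref{lem:escape} applies to the diagonal blocks. With the bounds from Step 1 we obtain, for small $\eps$,
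\begin{equation}\label{D}
\det(\mathrm{Id}+\mathcal D\mathcal D^\top)^{1/2}\ge\det(\mathcal D^\top\mathcal D)^{1/2}\ge e^{(I_\eta-C/Q)/\eps}.
\end{equation}

\emph{Step 3: sensitivity to parameters.} Put $\eta'=1/(QW_0)$. Let $\mathcal M$ be the derivative of $\mathbf y$ with respect to $y(0)$ and to the coefficients of $h$ with $|\kappa|\le\eta'/\eps$. For $\mathbf q=(q_1,\dots,q_W)\in\R^{dW}$ consider the broken adjoint solution
\[
p(s)=\sum_{\mu\,:\,S_\mu\ge s}\D\Phi_Y^{S_\mu-s}(y(s))^\top q_\mu,\qquad s\ge0 .
\]
It satisfies $\nu(b)=\mathbf q\cdot\partial_b\mathbf y$. The entries of $\mathcal M^\top\mathbf q$ are the components of $p(0)$ and of the real and imaginary parts of $\eps^me^{-\sigma|\kappa|}\int p\,e^{\ii\kappa\cdot x}\dd s$. Also $\jump(p)\le|p(0)|+\sum|q_\mu|$. Lemma \ref{lem:band} therefore gives
\[
|\mathcal D^\top\mathbf q|^2\le B^2\big(|\mathbf q|^2+|\mathcal M^\top\mathbf q|^2\big),\qquad B=C_Q\,\eps^{-m}e^{\sigma\eta'/\eps}.
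\]
Thus $\mathrm{Id}+\mathcal D\mathcal D^\top\le(1+B^2)(\mathrm{Id}+\mathcal M\mathcal M^\top)$ as quadratic forms on $\R^{dW}$. By \eqref{D} and the choice of $\eta'$,
\[
\det(\mathrm{Id}+\mathcal M\mathcal M^\top)^{1/2}\ge e^{(I_\eta-C/Q)/\eps}.
\]

\emph{Step 4: conclusion.} We may assume $I_\eta>0$, since otherwise \eqref{mean} is trivial, and we take $Q$ large. By the Cauchy--Binet formula, $\det(\mathrm{Id}+\mathcal M\mathcal M^\top)$ is $1$ plus the sum of the squares of all minors of $\mathcal M$. The number of minors is polynomial in $1/\eps$, and returning to the coordinates $x$ costs another such factor. Hence, for some tuple of at most $dW$ parameters,
\[
\Jac\ge e^{(I_\eta-C/Q)/\eps}.
\]
Fix the tuple and the integers $S_\mu$. By Lemma \ref{lem:volume}, Fubini's theorem and Markov's inequality, the pairs $(x_0,h)$ for which this inequality holds and $x([0,S_W])\subset K$ have measure at most $e^{-(I_\eta-C/Q-o(1))/\eps}$. There are only polynomially many choices of the tuple and of the $S_\mu$. Summing over them and letting $Q\to\infty$ gives \eqref{mean}.\qed

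\section{Proof of the main results}\label{sec:proof}

\subsection{From the mean to almost every correction}
Let $\cC^j_\eps=\cC_\eps(\gamma_j,\delta_j)$, $j\ge1$, be a countable family of sets from Proposition \ref{prop:mean}. Put
\[
Z(\eps,h)=\sum_j2^{-j}\,\frac{|\cC^j_\eps|}{\EE|\cC^j_\eps|},\qquad E=\{\eps\in(0,1):Z(\eps,h)>e^{1/\sqrt\eps}\},
\]
with the convention $0/0=0$. Since $\EE\int_0^1Z\dd\eps\le1$, the integral is finite for almost every $h$. For such $h$, Markov's inequality gives $|E\cap(0,\eps)|=O(e^{-1/\sqrt\eps})$. For $\eps\notin E$ we have $|\cC^j_\eps|\le2^je^{1/\sqrt\eps}\,\EE|\cC^j_\eps|$. So \eqref{mean} holds for every member of the family without the expectation, as $\eps\to0$ outside $E$. Each of the two proofs below specifies a countable family, and we use their union.

\subsection{Proof of Theorem \ref{thm:main}}
Fix a set $J$ with rational endpoints, integers $k_a$ and a rational $\eta>0$. The curves admitted in Proposition \ref{prop:mean} with these data form a separable metric space for the uniform distance. Around each of them take a ball of radius less than $\delta/2$ on which $I_\eta$ varies by less than $\eta$, where $\delta$ is given by the proposition. Countably many of the balls cover the space. Their centers, for all choices of the data, form our family. If $\tilde\gamma$ lies in the ball around $\gamma$, then $\cC_\eps(\tilde\gamma,\delta/2)\subset\cC_\eps(\gamma,\delta)$. Letting $\eta\to0$, we find that every admitted curve with rational endpoints satisfies
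\begin{equation}\label{quenched}
\mathcal R(\gamma)\ge\sum_a\Big(\int_{J_a}\Lambda_{k_a}(\gamma)\dd t-k_a\sigma\Omega\Big).
\end{equation}

Restricting a curve enlarges $\cC_\eps$, so it can only decrease $\mathcal R$. To prove (1), let $\gamma$ be a slow arc and let $\eta>0$. Every $t\in J$ has a neighborhood on which either $\Lambda(\gamma)<\eta$, or $\gamma$ has a $k$-gap with $\Lambda_k(\gamma)>\Lambda(\gamma)-\eta$. Here $k$ is the number of unstable eigenvalues at $\gamma(t)$. On a small enough neighborhood, $g_0(\gamma)$ also has a positive component in a fixed direction. Divide $J$ into finitely many intervals subordinate to these neighborhoods. Discard those of the first kind, and shrink the others slightly to disjoint compact intervals with rational endpoints. Their images are disjoint because $\gamma$ is injective. Now \eqref{quenched} with $\Omega=0$ gives $\mathcal R(\gamma)\ge I(\gamma)-C\eta$, which proves (1).

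Under (H2), assertion (2) is contained in (1). Under (H1) we may assume $k\ge1$. Then $\gamma$ has a $k$-gap, with $\Lambda_k=\Lambda$, on every compact interval in the interior of $J$. Apply \eqref{quenched} to such intervals and let them exhaust $J$. The case $h_g=0$ is covered by Proposition \ref{prop:mean} in the same way.\qed

\subsection{Proof of Theorem \ref{thm:takens}}
Let $x_*\in\cS\cap K$ with $\Lambda(x_*)>0$. Apply Proposition \ref{prop:mean} to the constant curve $x_*$ on $[0,\theta]$, with $\eta=\Lambda(x_*)/2$. The resulting radius $\delta(x_*)$ does not depend on $\theta$. Choose countably many points $x_*$ whose open balls of radius $\delta(x_*)/2$ cover $\{x\in\cS\cap K:\Lambda(x)>0\}$, and take all rational $\theta>0$. This is our second family. Each of its members has exponentially small measure for $\eps\notin E$.

Fix $\delta>0$. It suffices to show that, for small $\eps$, every $x_0$ outside a suitable finite union of members satisfies the conclusion. Suppose not. Then there are solutions $x_j$, with $\eps_j\to0$, that start outside the first $j$ members and violate the conclusion. We may assume that their times $T_*$ converge to some $T_\infty\ge\delta$. We show that a subsequence converges almost everywhere on $(0,T_\infty)$ to a solution in the sense of Definition \ref{def:takens}. By dominated convergence, this is a contradiction.

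For each $l\ge1$, cut $x_j$ into a bounded number of pieces of diameter at most $1/l$, using Lemma \ref{lem:energy}(b). After a diagonal extraction, all cutting times converge in slow time, and $x_j$ converges at rational times. Let $\mathcal N$ be the countable set of limits of cutting times. Then $x_j(t)$ converges to a limit $\bar x(t)$ for $t\notin\mathcal N$. Between consecutive limit cutting times of level $l$, this limit oscillates by at most $1/l$. So $\bar x$ has one-sided limits everywhere, and we extend it to $\mathcal N$ by its right limits. Moreover, for each $t\notin\mathcal N$ and each neighborhood of $\bar x(t)$, there is a fixed interval around $t$ on which $x_j$ stays in that neighborhood for all large $j$.

Lemma \ref{lem:energy}(a) now implies $\bar x(t)\in\cS$ for $t\notin\mathcal N$. If $\Lambda(\bar x(t))>0$, then $x_j(0)$ lies in one fixed member of the family for all large $j$, which is excluded. So $-G\,\D_z^2V$ has no positive eigenvalue at $\bar x(t)$, that is, $\D_z^2V\ge0$ there. This closed condition passes to one-sided limits. The slow components converge uniformly to a solution of $\bar\alpha(t)=\bar\alpha(0)+\int_0^tg_0(\bar x)$. This gives (i) and (ii) of Definition \ref{def:takens}.

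For (iii), suppose that $x^-=\bar x(t-)$ and $x^+=\bar x(t+)$ differ. Choose $t_j^-<t_j^+$, both tending to $t$, with $x_j(t_j^\pm)\to x^\pm$. Take a closed ball about $x^-$ that contains no other critical point of its fiber. Center the fast time at the first exit of $x_j$ from this ball after $t_j^-$. As $x^\pm$ are equilibria of $X_0$, both times $t_j^\pm$ recede to infinity. A subsequence therefore converges to a complete nonconstant orbit of $X_0$ in $K$. It runs from $x^-$ to a critical point $x^1$ with a smaller value of $V$. If $x^1\ne x^+$, repeat the argument from times in $(t_j^-,t_j^+)$ at which $x_j\to x^1$. The fiber contains finitely many critical points in $K$, so the process ends at $x^+$. The resulting chain of orbits is the curve required in (iii).\qed

\section{Further observations}\label{sec:further}

\subsection{Sharpness}
Consider $\eps\dot z=\alpha_1z+\alpha_2+\eps^mh_f$, $\dot\alpha=(1,0)$, which satisfies (H1) with $\Omega=0$. The arc $\gamma(t)=(0,t,0)$, $0\le t\le\theta$, has action $\theta^2/2$. Let $z(0)$ be small and let $\alpha_1(0)$ range over a compact interval of negative numbers. By variation of constants, the value of $z$ at $\alpha_1=\theta$ changes sign as $\alpha_2$ runs through an interval $[-C\eps^m,C\eps^m]$. Its derivative with respect to $\alpha_2$ is at most $C\eps^{-1}e^{\theta^2/2\eps}$. If its modulus is at most $\delta/2$, backward integration shows that the orbit follows $\gamma$ within $\delta$. Hence $|\cC_\eps(\gamma,\delta)|\ge c\,\eps\delta\,e^{-\theta^2/2\eps}$ for every $h_f$. So equality holds in Theorem \ref{thm:main}(1), and it is realized by orbits coming from the attracting branch.

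Next consider $\eps\dot z=(\alpha+\ii\omega)z+\eps^mh_f$, $\dot\alpha=1$, with $z\in\mathbb C=\R^2$ and small $\sigma<\omega$. Here $\Omega=\omega$ and $k=2$, and the arc $z=0$, $0\le\alpha\le\theta$ has action $\theta^2$. The level curve of $\operatorname{Re}(\alpha+\ii\omega)^2$ from $-\theta$ to $\theta$ lies in the strip $|\operatorname{Im}\alpha|<\sigma$ precisely when $\theta^2<2\sigma\omega-\sigma^2$. In this range, Neishtadt's lower bound for the delay \cite{neishtadt1988} shows that an open set of orbits follows the arc. Theorem \ref{thm:main}(2) excludes this for $\theta^2>2\sigma\omega$. The ratio of the two thresholds tends to $1$ as $\sigma/\omega\to0$.

\subsection{Umbilics and higher catastrophes}
The system studied in \cite{jks} is of the form \eqref{slow} with $G=\mathrm{Id}$ and
\[
-V=\tfrac13z_1^3+\tfrac13z_2^3+az_1z_2+bz_1+cz_2 .
\]
Hypothesis (H2) holds near the origin as soon as $g_0(0)\ne0$. This includes the case, left open there, in which the $b$- and $c$-components of $g_0(0)$ have opposite signs. For almost every correction and $\eps\notin E$, the candidate orbits along the saddle-type sheet discussed in \cite[Section 4]{jks} are followed only by exponentially small sets of orbits. Theorems \ref{thm:main} and \ref{thm:takens} apply in the same way to the elliptic umbilic, to the swallowtail, and to the unfolding of any germ of finite codimension.

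\subsection{What is not proved}
Solutions of a constrained equation need not be unique, as the fanning out at the hyperbolic umbilic suggests. Theorem \ref{thm:takens} does not say which solution is followed, nor that the choice is independent of $\eps$. We also do not remove the exceptional set $E$. Guckenheimer and Ilyashenko \cite{guckenheimer2001} found attracting canard cycles on the torus for a sequence of exponentially short intervals of $\eps$, so such a set is to be expected for general fast dynamics. Finally, (H2) requires that equilibria of the reduced flow be cut out of $K$, and we have no result for non-gradient systems with recurrent slow flow.

\appendix

\section{Definitions and quoted results}

\subsection{Takens' constrained differential equations}\label{app:takens}
We state the definition from \cite{takens1976} for the trivial bundle $\R^n\times\R^r\to\R^r$. Takens' conditions on $V$ at infinity play no role on a compact set and are omitted. Let $\mathcal S_{\min}=\{\nabla_zV=0,\ \D_z^2V\ge0\}$.

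\begin{defn}\label{def:takens}
A curve $x=(z,\alpha)$ on an open interval is a solution of the constrained differential equation $(V,g_0)$ if, for every $t$,
\begin{enumerate}[(i)]
\item the limits $x(t\pm)$ exist, lie in $\mathcal S_{\min}$ and have the same slow component;
\item the left and right derivatives of $\alpha$ at $t$ are $g_0(x(t-))$ and $g_0(x(t+))$;
\item if $x(t-)\ne x(t+)$, some curve in the fiber leads from $x(t-)$ to $x(t+)$, and $V$ decreases monotonically along it.
\end{enumerate}
\end{defn}

\subsection{Interpolation and reparametrization}

\begin{thm}[Kergin interpolation \cite{kergin1980,micchelli1980}]\label{thm:kergin}
Let $y_1,\dots,y_N$ be points, not necessarily distinct, of a ball in a Euclidean space, and let $B$ be of class $C^{N-1}$ on this ball. Let $\Delta_j=\{t\in[0,1]^{j+1}:\sum t_i=1\}$, with the measure $\dd t_2\cdots\dd t_{j+1}$. The polynomial
\[
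\tilde B(y)=\sum_{j=0}^{N-1}\int_{\Delta_j}\D^jB\Big(\sum_{i=1}^{j+1}t_iy_i\Big)(y-y_1,\dots,y-y_j)\dd t
\]
agrees with $B$ at $y_1,\dots,y_N$. Its coefficients are bounded by $C\|B\|_{C^{N-1}}$, where $C$ depends only on $N$ and the ball.
\end{thm}

The next statement is a weak form of \cite[Theorem 2.1]{yomdin1987}; see also \cite{gromov1987,burguet2008}. We write $B_R$ for the ball of radius $R$ about $0$ in $\R^D$.

\begin{thm}[Yomdin]\label{thm:yomdin}
For positive integers $k,D,j$ there is a constant $C_Y$ with the following property. Let $F\colon B_2\to\R^D$ have derivatives of orders $1,\dots,j$ bounded by $M\ge2$. Let $\varphi\colon[0,1]^k\to B_2$ have derivatives of orders $1,\dots,j$ bounded by $1$. Then $(F\circ\varphi)^{-1}(B_1)$ is covered by the images of at most $C_YM^{3k/j}$ maps $\psi\colon[0,1]^k\to[0,1]^k$ of class $C^j$, such that each $F\circ\varphi\circ\psi$ takes values in $B_2$ and has derivatives of orders $1,\dots,j$ bounded by $1$.
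\end{thm}

\end{document}
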